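\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wks}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{\textbf{The fast rotation limit of stratified density-dependent incompressible fluids in three space dimensions}}
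\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We determine the low Rossby number limit of the density-dependent incompressible Navier--Stokes--Coriolis equations in a three-dimensional layer of fixed depth with slip walls, around a density profile $\rho_0(x_3)$ whose variations have arbitrary size. For large, smooth, ill-prepared data we prove Sobolev bounds which are uniform in the Rossby number, and convergence to the unique solution of a closed nonlinear system. In the limit the momentum, and not the velocity, is independent of height. It is coupled to a three-dimensional potential vorticity and damped by a friction due to the stratification. The limit system is globally well-posed when the density perturbation is a displacement of the profile. In the infinite layer the convergence is strong and holds during the whole life of the limit solution. Viscosity is essential: for every non-constant profile, the uniform geostrophic current of the Euler equations is nonlinearly unstable on times which vanish with the Rossby number.}

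\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 76U05, 35Q86, 76E07 (secondary).}

\paragraph*{Keywords:}{\small variable density; Coriolis force; low Rossby number; Taylor--Proudman theorem; potential vorticity; ill-prepared data; nonlinear instability.}

\section{Introduction}

For a Rossby number $\veps\in\,]0,1]$, an incompressible fluid of variable density which rotates about the vertical axis $e_3$ obeys the system
\begin{equation}\label{eq:NSC}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho=0\\[1ex]
\rho\,(\pa_tu+u\cdot\nabla u)+\dfrac1\veps\,\nabla\Pi+\dfrac1\veps\,\rho\,e_3\times u-\nu\,\Delta u=0\\[1ex]
\dv u=0\,.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u=(u_h,u_3)\in\R^2\times\R$ and the pressure $\Pi$, and $\nu$ is a fixed viscosity. We look for the equations which govern the motion as $\veps\to0$, in a horizontal layer of fixed depth, when the density varies by an amount of order one.

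For constant density the answer is classical, see \cite{CDGG}. The limit velocity does not depend on $x_3$, which is the Taylor--Proudman theorem, and it solves the two-dimensional Navier--Stokes equations. Density variations have been studied mostly under the Boussinesq approximation, where they are neglected in the inertia and in the Coriolis force (see e.g.\ \cite{BB}, \cite{WEHT}), or for compressible fluids, where the pressure law controls them (see e.g.\ \cite{FGN}, \cite{BFP}).

The analysis of \eqref{eq:NSC} was started by Fanelli and Gallagher \cite{FG}, who treated planar flows as a first step towards the three-dimensional problem. They obtained a closed limit system when $\rho=1+O(\veps)$. For a non-constant reference density they found a single equation for two unknowns, and a more detailed description conditionally on uniform bounds in higher norms. Their results were extended to magnetohydrodynamics in \cite{CF}. Sbaiz \cite{Sbaiz} treated the planar Euler equations, only for $\rho=1+O(\veps)$, again for lack of uniform Sobolev bounds. In three dimensions, Bravin and Fanelli \cite{BF} considered layers whose depth tends to zero with $\veps$, and recovered the planar limits with an Ekman friction. They left the case of fixed depth open, and pointed out that even the Taylor--Proudman theorem was missing there.

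\medbreak
In this paper we solve the fixed depth problem for smooth data and \emph{vertically stratified} reference densities $\rho_0=\rho_0(x_3)$, with no smallness or monotonicity condition. As in \cite{FG} and \cite{BF}, there is no gravity. This class of densities is singled out by the limit itself. A short argument (Proposition \ref{p:constr}) shows that, for arbitrary densities, the horizontal momentum $V=\rho u_h$ becomes independent of $x_3$. A steady density which varies horizontally forces $V$ to follow its level lines, as in \cite{FG}; for such densities we prove nothing beyond the constraints. A stratified density leaves $V$ free.

Our main result, Theorem \ref{t:main}, states that the solutions are bounded in Sobolev norms, uniformly in $\veps$, and that the velocity converges to $aV$, where $a=1/\rho_0$. In the basic case, in which the initial density is a vertical displacement of the profile, the limit system is
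\begin{equation}\label{eq:intro-lim}
\pa_tq+aV\cdot\nabla_hq=\nu\,a\,\Delta\bigl(a\curl_hV\bigr)\,,\qquad \dv_hV=0\,,\qquad \av a\curl_hV=\av q\,.
\end{equation}
Here $q=q(t,x_h,x_3)$ and $\av\cdot$ is the vertical mean. Each level carries its own potential vorticity $q$ at its own speed, and all levels are coupled through one Biot--Savart law. We prove that \eqref{eq:intro-lim} is globally well-posed. To our knowledge, this is the first closed fast rotation limit for \eqref{eq:NSC} in a layer with density variations of order one.

Let us describe the difficulty. If $\veps\z$ is the vertical displacement of the particles, then $\z$ enters the Coriolis force at order one, while its material derivative is $u_3/\veps$. No potential energy is there to control it. Ertel's potential vorticity \cite{Ertel} contains $\pa_3\z$ and has no singular source, but its viscous source $\nu\Delta\omega_3$, where $\omega=\curl u$, costs one derivative too many. We pair it with a second unknown, $\rho u_3-\veps\nu\Delta\z$, which is reminiscent of the effective velocity of Bresch and Desjardins \cite{BD}. This one loses no derivative, but it has the singular source $-\veps^{-1}\pa_3\Pi$. In a suitable energy the two bad terms combine into one which contains only $\Delta\Pi-\rho_0\omega_3$, and this is of lower order. The resulting estimate is tame. Together with the dispersion of inertial waves, used as in \cite{CDGG}, it gives convergence on the whole lifespan of the limit solution.

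The estimate needs $\nu>0$, and Theorem \ref{t:euler} shows that this is not a defect of the method. The flow $aV$ is vertically sheared. Without viscosity the shear destabilizes inertial waves of horizontal length $\sqrt\veps$, at a rate of order $1/\sqrt\veps$, however weak the stratification is. The mechanism is related to the ageostrophic instabilities of Boussinesq flows (see \cite{Stone}, \cite{VY}), and we pass to the nonlinear equations by the method of Grenier \cite{Grenier}.

\medbreak
Section \ref{s:results} contains the statements. The constraints and the uniform bounds are established in Section \ref{s:sing}. In Section \ref{s:conv} we pass to the limit and study the limit system. Section \ref{s:euler} deals with the Euler equations, and an appendix lists the inequalities we use.

\section{Assumptions and results}\label{s:results}

\subsection{Main assumptions}\label{ss:hyp}

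Let $\T=\R/2\pi\mathbb Z$, and let $\Omega_h$ be $\R^2$ or $\T^2$. The fluid fills $\Omega_h\times\,]0,\pi[\,$, with the complete slip conditions $u_3=0$, $\pa_3u_h=0$ on the walls. As in \cite{FGN}, we reflect across the walls and work in
$$
\Omega:=\Omega_h\times\T\,,\qquad\mbox{with $\rho$, $u_h$, $\Pi$ even and $u_3$ odd in $x_3$.}
$$
All vector fields on which our operators act have this symmetry, and all regularity assumptions concern the reflected functions. We fix an even, positive function $\rho_0\in\mc C^\infty(\T)$ and set $a:=1/\rho_0$. For instance, any smooth positive profile which is constant near the walls is allowed. Except in Theorem \ref{t:euler} and Section \ref{s:euler}, we fix $\nu>0$.

For $s\in\N$ we write $(f,g)_s=\int_\Omega f\,(1-\Delta)^sg$, and $\|\cdot\|_s$ for the corresponding $H^s$ norm. We set $H^\infty=\bigcap_sH^s$ and $L^p_T(X)=L^p([0,T];X)$. Horizontal vectors are identified with vectors whose third component is zero, $v^\perp=(-v_2,v_1)$ and $\curl_hv=\pa_1v_2-\pa_2v_1$. We denote by $\PP_h$ the orthogonal projection of $L^2(\Omega_h)$ onto the divergence-free fields, with zero mean if $\Omega_h=\T^2$. A field in its range is determined by its curl.

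The initial data are
\begin{equation}\label{eq:data}
\rho_{|t=0}=\rho_0(x_3-\veps\z_{0,\veps})+\veps\,r_{0,\veps}\,,\qquad u_{|t=0}=u_{0,\veps}\,,\qquad\dv u_{0,\veps}=0\,,
\end{equation}
where $\z_{0,\veps}$ is odd, $r_{0,\veps}$ is even, and $\z_{0,\veps},r_{0,\veps},u_{0,\veps}\in H^\infty$. The choice $\z_{0,\veps}=0$ gives densities of the form used in \cite{FG}. We assume that, for some $M_0>0$ of arbitrary size,
\begin{equation}\label{eq:hyp}
\|(\z_{0,\veps},r_{0,\veps},u_{0,\veps})\|_8\leq M_0\,,\qquad (\z_{0,\veps},r_{0,\veps},u_{0,\veps})\longrightarrow(\z_0,r_0,u_0)\ \mbox{ in }L^2\,,
\end{equation}
with $(\z_0,r_0,u_0)\in H^\infty$.

For small $\veps$ the initial density is bounded away from zero. At fixed $\veps$ the Coriolis force is a term of order zero, and the classical local theory applies (see e.g.\ \cite{LS}, \cite{Danchin}). It gives a unique maximal solution such that $\rho_\veps-\rho_0$, $u_\veps$ and $\nabla\Pi_\veps$ belong to $\mc C([0,T_\veps[\,;H^\infty)$. If $T_\veps$ is finite, then $\|(\rho_\veps-\rho_0,u_\veps)\|_5$ is unbounded. We set
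$$
\s_\veps:=(\rho_\veps-\rho_0)/\veps\,.
$$

\subsection{The limit system}

The unknowns are two functions $q$ and $r$ of $(t,x)$, even in $x_3$, and a horizontal field $V(t,x_h)$:
\begin{equation}\label{eq:lim}
\left\{\begin{array}{l}
\pa_tr+aV\cdot\nabla_hr=0\\[1ex]
\pa_tq+aV\cdot\nabla_hq+a^2\,V\cdot\nabla_hr=\nu\,a\,\Delta(a\eta)\\[1ex]
V=\PP_hV\,,\qquad\eta:=\curl_hV=\av q/\av a\,.
\end{array}\right.
\end{equation}
The initial data associated with \eqref{eq:hyp} are
\begin{equation}\label{eq:lim-data}
q_0=\curl_hu_{0,h}-\pa_3\z_0\,,\qquad r_0\,,\qquad V_0=\PP_h\av{u_{0,h}}/\av a\,.
\end{equation}
Given a solution, we define an odd periodic function $\z$ and a density fluctuation $\s$ by
\begin{equation}\label{eq:zeta}
\z:=\int_0^{x_3}(a\eta-q)\,dx_3\,,\qquad\s:=r-\rho_0'\,\z\,.
\end{equation}
Since $\av{aa''}=-\av{(a')^2}$, the vertical mean of the equation for $q$ is equivalent to
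\begin{equation}\label{eq:V}
\av a\,\pa_tV+\PP_h\bigl(\av{aq+a^2r}\,V^\perp\bigr)-\nu\av{a^2}\,\Delta_hV+\nu\av{(a')^2}\,V=0\,.
\end{equation}
Multiplying by $V$ gives the energy equality
\begin{equation}\label{eq:lim-energy}
\frac12\,\frac d{dt}\int_\Omega\rho_0\,|aV|^2+\nu\int_\Omega|\nabla(aV)|^2=0\,.
\end{equation}

\subsection{Statement of the results}

\begin{thm}\label{t:lim}
Let $q_0,r_0,V_0\in H^\infty$, with $q_0$ and $r_0$ even, $V_0=\PP_hV_0$ and $\av a\curl_hV_0=\av{q_0}$. Then \eqref{eq:lim} has a unique maximal solution $(q,r,V)\in\mc C([0,T^*[\,;H^\infty)$ with these data. If $r_0=0$, or more generally if $r_0=\rho_0'\,\phi_0$ for some odd $\phi_0\in H^\infty$, then $T^*=+\infty$.
\end{thm}

The next statement is our main result.

\begin{thm}\label{t:main}
Let $\nu>0$ and assume \eqref{eq:data}--\eqref{eq:hyp}. Let $(q,r,V)$ be the solution of \eqref{eq:lim}--\eqref{eq:lim-data}, with lifespan $T^*$, and let $\s$ be given by \eqref{eq:zeta}.
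\begin{enumerate}[(a)]
\item There is a time $T\in\,]0,T^*[\,$, depending only on $\rho_0$, $\nu$ and $M_0$, with the following properties. For all small $\veps$ one has $T_\veps>T$ and
$$
\sup_{0\leq t\leq T}\bigl(\|u_\veps(t)\|_6+\|\s_\veps(t)\|_5\bigr)\leq C\,,
$$
with $C$ independent of $\veps$. Moreover, for the whole family,
$$
u_\veps\wks V/\rho_0\ \mbox{ in }L^\infty_T(H^6)\qquad\mbox{and}\qquad\s_\veps\wks\s\ \mbox{ in }L^\infty_T(H^5)\,.
$$
\item Suppose that $\Omega_h=\R^2$, or that $\Omega_h=\T^2$ and $u_0=aV_0$. Then these properties hold for every $T<T^*$, and $(u_\veps,\s_\veps)\to(V/\rho_0,\s)$ strongly in $L^2_T\bigl(W^{3,\infty}(\Omega)\bigr)$.
\end{enumerate}
\end{thm}

In particular, if $\Omega_h=\R^2$ and $r_0=\rho_0'\phi_0$, then $T_\veps\to+\infty$ and the convergence holds on all bounded time intervals, for arbitrarily large ill-prepared data. When $\rho_0'\neq0$ inside the layer and $\rho_0''\neq0$ on the walls, the condition on $r_0$ just means that $r_0$ vanishes on the walls. We do not know whether $T^*=+\infty$ for all $r_0$.

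\begin{rem}
If $\rho_0\equiv1$ and $\Omega_h=\R^2$, then $(\av r,V)$ solves the limit system found in \cite{FG} for slightly non-homogeneous planar fluids. For non-constant $\rho_0$ two new effects appear.

First, the last term in \eqref{eq:V} is a friction, although the walls exert no stress. It gives $\|V(t)\|_0\leq\|V_0\|_0\,\exp\bigl(-\nu t\av{(a')^2}/\av a\bigr)$.

Second, the waves leave a trace on the limit even when they disperse. Add to $u_0$ the field $(a-\av a)\,W$, where $W=\PP_hW$. It is a pure wave in the sense of Subsection \ref{ss:waves}, and $V_0$ is unchanged. However, $\av{aq_0}$ changes by $(\av{a^2}-\av a^2)\curl_hW$. Hence $\pa_tV_{|t=0}$ changes as soon as $V_0\cdot\nabla_h\curl_hW\not\equiv0$.
\end{rem}

For $\nu=0$, system \eqref{eq:NSC} has the steady solution $(\rho,u,\Pi)=(\rho_0,\,ae_1,\,-x_2)$, a geostrophic current of uniform momentum. We consider periodic perturbations of it, that is, solutions for which $\rho$, $u$ and $\Pi+x_2$ are functions on $\T^3$.

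\begin{thm}\label{t:euler}
Let $\nu=0$, and let $\rho_0$ be non-constant. There exist a sequence $\veps\to0$, times $t_\veps=O(\veps^{1/4})$ and smooth symmetric data on $\T^3$, with $\dv u_{0,\veps}=0$ and
$$
\|\rho_{0,\veps}-\rho_0\|_s+\|u_{0,\veps}-ae_1\|_s=O(\veps^s)\qquad\mbox{for every }s\in\N\,,
$$
such that the following alternative holds. Either the smooth solution does not exist on the whole of $[0,t_\veps]$, or
$$
\|u_{\veps,3}(t_\veps)\|_s\geq c_s\,\veps^{-s/2}\qquad\mbox{for every }s=0,1,2,\dots\,,
$$
where the constants $c_s>0$ do not depend on $\veps$.
\end{thm}

For $\nu>0$ the same data, with the same mean pressure gradient, give solutions which are uniformly bounded in $H^6$ on a fixed time interval: see Remark \ref{r:current}.

\section{Study of the singular perturbation}\label{s:sing}

\subsection{Constraints on the limit}

We begin with the form taken by the Taylor--Proudman theorem for arbitrary densities. It explains our choice of reference states, and it is not used in the later proofs.

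\begin{prop}\label{p:constr}
Let $(\rho_\veps,u_\veps)$ be symmetric finite energy weak solutions of \eqref{eq:NSC} on $\T^3$, in the sense of \cite{Lions}. Assume that the initial velocities are bounded in $L^2$, and that the initial densities lie between two positive constants and converge in $L^2$ to some $\rho^{\rm in}$. Up to extraction, $\rho_\veps\to\rho$ in $\mc C([0,T];L^2)$ and $u_\veps\rightharpoonup u$ in $L^2_T(H^1)$, where
$$
\rho\,u_h=V(t,x_h)\,,\qquad\dv_hV=\dv_h\bigl(\av{1/\rho}\,V\bigr)=0\,,\qquad\pa_t\rho+\pa_3(\rho u_3)=0\,.
$$
If $\rho$ is steady, then $u_3=0$ and $\dv_h(V/\rho)=0$. This is the case when $\rho^{\rm in}$ does not depend on $x_3$.
\end{prop}

\begin{proof}
The energy inequality bounds $u_\veps$ in $L^\infty_T(L^2)\cap L^2_T(H^1)$. Bounded solutions of transport equations converge in $\mc C([0,T];L^2)$ if their data converge in $L^2$ and their divergence-free velocities converge weakly in $L^2_T(H^1)$ (see \cite[Theorem 2.4]{Lions}). So $(\rho,u)$ satisfies the mass equation, and $\|\rho(t)\|_0=\|\rho^{\rm in}\|_0$.

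Multiplying the momentum equation by $\veps$, we find in the limit that $e_3\times\rho u$ is a gradient. Its third component vanishes, so $V=\rho u_h$ is independent of $x_3$ and divergence-free. The other two relations are the vertical mean of $\dv u=0$ and the mass equation. If $\rho$ is steady, then $\rho u_3$ is odd and independent of $x_3$, hence zero. Finally, $\av\rho=\av{\rho^{\rm in}}$ at all times. If $\pa_3\rho^{\rm in}=0$, this gives $\|\rho-\rho^{\rm in}\|_0^2=\|\rho\|_0^2-\|\rho^{\rm in}\|_0^2=0$.
\end{proof}

\subsection{Description of the waves}\label{ss:waves}

Let $\PP$ be the orthogonal projection of $L^2(\Omega,\rho_0\,dx)$ onto the divergence-free fields; it annihilates $a\nabla\Pi$. On divergence-free fields we define the skew-adjoint operator
$$
Lu:=\PP(e_3\times u)\,.
$$
It has variable coefficients, but it can be diagonalized by vertical normal modes.

Let $(\varphi_j)_{j\geq1}$ be an orthonormal basis of the odd functions in $L^2(\T,\rho_0\,dx_3)$ such that
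$$
-a\,(\rho_0\varphi_j')'=\lambda_j^2\,\varphi_j\,,\qquad0<\lambda_1<\lambda_2<\dots\to+\infty\,.
$$
Set $\chi_j=\varphi_j'/\lambda_j$ for $j\geq1$. Let $\lambda_0=0$, and let $\chi_0$ be the normalized multiple of $a$. Integration by parts shows that $(\chi_j)_{j\geq0}$ is orthonormal. It is a basis of the even functions, because an even $f$ which is orthogonal to all the $\varphi_j'$ satisfies $(\rho_0f)'=0$. Also, $-(a(\rho_0\chi_j)')'=\lambda_j^2\chi_j$. We expand the horizontal Fourier transform of a field $u$ as
$$
\widehat u_h(k,x_3)=\sum_{j\geq0}U_{j,h}(k)\,\chi_j(x_3)\,,\qquad\widehat u_3(k,x_3)=i\sum_{j\geq1}U_{j,3}(k)\,\varphi_j(x_3)\,,\qquad U_{0,3}:=0\,.
$$
The condition $\dv u=0$ reads $(k,\lambda_j)\cdot U_j(k)=0$. Thus $\PP$ projects each $U_j(k)$ orthogonally onto this subspace, and $L$ acts on it as the usual Coriolis matrix. For $j\geq1$ its eigenvalues are
\begin{equation}\label{eq:disp}
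\pm i\,\varpi_j(|k|)\,,\qquad\varpi_j(|k|):=\lambda_j\big/\sqrt{\lambda_j^2+|k|^2}\,.
\end{equation}
For $j=0$ and $k\neq0$ it vanishes. For $j=0$ and $k=0$, a case which matters only on the torus, it is a rotation by a right angle. Therefore $\ker L=\{aV:\ V=\PP_hV\}$, and the orthogonal projection onto this kernel is
\begin{equation}\label{eq:kernel}
\mc Pu=a\,\PP_h\av{u_h}/\av a\,.
\end{equation}
We call \emph{waves} the divergence-free fields with $\mc Pu=0$.

The differential operator
$$
\mc Au:=-\Delta_hu-\Bigl(\pa_3\bigl(a\,\pa_3(\rho_0u_h)\bigr)\,,\ a\,\pa_3(\rho_0\,\pa_3u_3)\Bigr)
$$
multiplies $U_j(k)$ by $|k|^2+\lambda_j^2$. Hence it commutes with $\PP$, $L$ and $\mc P$. It differs from $-\Delta$ by an operator of order one. By G\aa rding's inequality and the positivity of $\mc A$, the formula
$$
|u|_s^2:=\int_\Omega\rho_0\,u\cdot(1+\mc A)^su\qquad(s\in\N)
$$
defines a norm equivalent to $\|\cdot\|_s$. In particular $\PP$, $L$ and $\mc P$ are bounded on $H^s$, and $L$ is skew-adjoint for $|\cdot|_s$.

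\subsection{Uniform bounds}

In this subsection we drop the index $\veps$, and write $D_t=\pa_t+u\cdot\nabla$ and $\omega=\curl u$. We define an odd function $\z$ and an even function $r$ by
$$
D_t\z=u_3/\veps\,,\qquad D_tr=0\,,\qquad(\z,r)_{|t=0}=(\z_{0,\veps},r_{0,\veps})\,.
$$
Then $Z:=x_3-\veps\z$ satisfies $D_tZ=0$, and so
\begin{equation}\label{eq:rho}
\rho=\rho_0(Z)+\veps\,r\,.
\end{equation}
Given an integer $n\geq5$, we introduce
\begin{align*}
N&:=\|u\|_{n+1}+\|r\|_{n+1}+\|\pa_3\z\|_n+\veps\bigl(\|u\|_{n+2}+\|r\|_{n+3}+\|\z\|_{n+3}\bigr)\,,\\
\mc D&:=\|u\|_{n+2}+\veps\|u\|_{n+3}\,,\\
K&:=1+\|(u,\z,r)\|_{W^{3,\infty}}+\|Lu\|_{L^\infty}\,.
\end{align*}
Norms with such weights are customary in low Mach number limits, see e.g.\ \cite{Alazard}. Since $\z$ is odd, $\|\z\|_n\leq\|\pa_3\z\|_n$. Hence $K\lesssim1+N$. Here and below, the constants hidden in $\lesssim$ depend only on $\rho_0$, $\nu$ and $n$.

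\begin{prop}\label{p:key}
There are constants $c_0,C>0$, depending only on $\rho_0$, $\nu$ and $n$, and a $\mc C^1$ function $E$ of time such that, whenever $\veps^{1/3}N\leq c_0$,
$$
C^{-1}N^2\leq E\leq C\,N^2\qquad\mbox{and}\qquad\frac{dE}{dt}+\mc D^2\leq C\,K^2E\,.
$$
\end{prop}

\begin{proof}
The constant $c_0\leq1$ will be reduced finitely many times, without affecting the implicit constants. We use the product rules \eqref{a:prod} throughout.

\paragraph*{Step 1: the density.} By interpolation between $H^n$ and $H^{n+3}$,
$$
\veps\|\z\|_{n+2}+\veps\|r\|_{n+2}\lesssim\veps^{1/3}N\leq c_0\,.
$$
From \eqref{eq:rho} and \eqref{a:comp} we get $\|\s\|_s\lesssim\|\z\|_s+\|r\|_s$ for $s\leq n+3$. Consequently
\begin{equation}\label{est:sigma}
\|\s\|_n+\veps\|\s\|_{n+3}\lesssim N\,,\qquad\|\s\|_{L^\infty}\lesssim K\,,\qquad\|\veps\s\|_{n+2}+\|\nabla Z-e_3\|_{n+1}\lesssim c_0\,.
\end{equation}
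For small $c_0$ it follows that multiplication by $\rho^{\pm1}$ is uniformly bounded on $H^s$ for $s\leq n+2$. The same holds for $\nabla\rho$ and $\nabla Z$ when $s\leq n+1$, and all these functions are uniformly bounded in $W^{1,\infty}$.

\paragraph*{Step 2: the acceleration.} Set $g:=\veps D_tu+e_3\times u$. The momentum equation reads
\begin{equation}\label{eq:g}
\rho\,g+\nabla\Pi=\veps\nu\,\Delta u\,.
\end{equation}
We insert $\rho=\rho_0+\veps\s$, divide by $\veps\rho_0$ and apply $\PP$, to find
\begin{equation}\label{eq:waves}
\pa_tu+\frac1\veps\,Lu=\PP(\nu a\Delta u+F)\,,\qquad F:=-u\cdot\nabla u-a\,\s g\,.
\end{equation}
Therefore
\begin{equation}\label{eq:g01}
g=g^0+\veps g^1\,,\qquad g^0:=e_3\times u-Lu\,,\qquad g^1:=u\cdot\nabla u+\PP(\nu a\Delta u+F)\,.
\end{equation}
For $s=n$ and $s=n+1$, this and \eqref{est:sigma} give
$$
\|g\|_s\lesssim\|u\|_s+\veps\|u\|_{s+2}+\veps N\|u\|_{s+1}+c_0\|g\|_s\,.
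$$
The last term can be absorbed. The preceding one is controlled by the first two, because $\veps^{1/2}N\leq1$ and $\veps^{1/2}\|u\|_{s+1}\leq\|u\|_s+\veps\|u\|_{s+2}$. In particular $\|g\|_n\lesssim N$, whence $\veps\|g^1\|_{L^\infty}\lesssim\veps\|g^1\|_2\lesssim\veps(N+N^2)\lesssim1$. We have obtained
\begin{equation}\label{est:g}
\|g\|_n\lesssim N\,,\qquad\|g\|_{n+1}+\|g^0\|_{n+2}\lesssim\mc D\,,\qquad\|g\|_{L^\infty}+\|g^0\|_{L^\infty}\lesssim K\,.
\end{equation}
In turn, these bounds imply
\begin{equation}\label{est:F}
\|F\|_n\lesssim KN\,,\qquad\veps\|F\|_{n+1}\lesssim KN+c_0\mc D\,,\qquad\|g^1\|_n\lesssim KN+\mc D\,.
\end{equation}

\paragraph*{Step 3: estimates for $u$ and $r$.} We test \eqref{eq:waves} against $\rho_0(1+\mc A)^su$. The singular term vanishes, and $\PP$ disappears because $(1+\mc A)^su$ is divergence-free. The operator $(1+\mc A)^s-(1-\Delta)^s$ has order $2s-1$, so that
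$$
\frac12\frac d{dt}|u|_s^2+\nu\|\nabla u\|_s^2\lesssim\bigl(\|u\|_s+\|F\|_{s-1}\bigr)\|u\|_{s+1}\,.
$$
We take $s=n+1$ and $s=n+2$, and use \eqref{est:F} and Young's inequality. For small $c_0$ we get
\begin{equation}\label{est:E1}
\frac{dE_1}{dt}+\frac\nu4\,\mc D^2\lesssim K^2N^2\,,\qquad E_1:=|u|_{n+1}^2+\veps^2|u|_{n+2}^2\,.
\end{equation}
Let us set $B:=K^2N^2+\mc D^2$. The commutator estimate \eqref{a:comm} yields
\begin{equation}\label{est:E2}
\frac{dE_2}{dt}\lesssim KN(N+\mc D)\lesssim B\,,\qquad E_2:=\|r\|_{n+1}^2+\veps^2\|r\|_{n+3}^2\,.
\end{equation}

\paragraph*{Step 4: the good unknowns.} It remains to control $\z$. Define
\begin{equation}\label{eq:good}
q:=\omega\cdot\nabla Z-\pa_3\z\,,\qquad Q:=\rho\,q\,,\qquad m:=\rho\,u_3\,,\qquad\ell:=\veps\nu\,\Delta\z\,.
\end{equation}
The absolute vorticity $W=\omega+e_3/\veps$ satisfies $D_tW=W\cdot\nabla u+\veps^{-1}\curl g$, while $D_t\pa_iZ=-\pa_iu\cdot\nabla Z$. As $W\cdot\nabla Z=q+1/\veps$, we obtain Ertel's identity $D_tq=\veps^{-1}\curl g\cdot\nabla Z$. By \eqref{eq:g} and \eqref{eq:rho},
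$$
\rho\curl g=\veps\nu\Delta\omega-\nabla\rho\times g\,,\qquad\nabla\rho=\rho_0'(Z)\nabla Z+\veps\nabla r\,.
$$
The part of $\nabla\rho$ along $\nabla Z$ does not contribute to $D_tq$, and we get the first equation below. The second is the vertical momentum equation, and the third is the Laplacian of the equation for $\z$:
\begin{align}
D_tQ&=\nu\Delta\omega_3+R_1\,,&R_1&:=-\veps\nu\,\Delta\omega\cdot\nabla\z-(\nabla r\times g)\cdot\nabla Z\,,\label{eq:Q}\\
D_tm&=\nu\Delta u_3-\veps^{-1}\pa_3\Pi\,,\label{eq:m}\\
D_t\ell&=\nu\Delta u_3+R_2\,,&R_2&:=-\veps\nu\Bigl(\Delta u\cdot\nabla\z+2\sum_i\pa_iu\cdot\nabla\pa_i\z\Bigr)\,.\label{eq:l}
\end{align}
By Step 1 and \eqref{est:g},
\begin{gather}
\|Q\|_n+\|(m,\ell)\|_{n+1}\lesssim N\,,\qquad\|\nabla(Q,m,\ell)\|_{L^\infty}\lesssim K\,,\qquad\|m\|_{n+2}\lesssim\mc D\,,\label{est:good}\\
\|R_1\|_n+\|R_2\|_{n+1}\lesssim K\bigl(N+\veps\|u\|_{n+3}+\veps\|\z\|_{n+3}\bigr)\lesssim K(N+\mc D)\,.\label{est:R}
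\end{gather}

\paragraph*{Step 5: the cancellation.} Consider
$$
E_3:=\|Q\|_n^2+\|\nabla(\ell-m)\|_n^2-\|\nabla m\|_n^2\,,
$$
and write $\simeq$ for equality up to $O(B)$. Note that $\|\nabla f\|_n^2=\|f\|_{n+1}^2-\|f\|_n^2$. So \eqref{a:comm} and \eqref{est:good} show that the transport terms in \eqref{eq:Q}--\eqref{eq:l} contribute $O(KN^2)$ to $dE_3/dt$. By \eqref{est:R}, the terms $R_1$ and $R_2$ contribute $O(B)$. Thus
\begin{align*}
\frac12\frac{dE_3}{dt}&\simeq\nu\,(Q,\Delta\omega_3)_n+\frac1\veps\bigl(\nabla(\ell-m),\nabla\pa_3\Pi\bigr)_n-\Bigl(\nabla m\,,\,\nu\nabla\Delta u_3-\frac1\veps\nabla\pa_3\Pi\Bigr)_n\\
&=\nu\,(Q,\Delta\omega_3)_n+\nu\,(\nabla\Delta\z,\nabla\pa_3\Pi)_n+\nu\,(\Delta m,\Delta u_3)_n\,.
\end{align*}
The last term is $O(\mc D^2)$. After integrations by parts, the middle one equals $\nu\,(\pa_3\z,\Delta^2\Pi)_n$. In the first one we insert $Q=\rho\,\omega\cdot\nabla Z-\veps\s\,\pa_3\z-\rho_0\,\pa_3\z$ and use
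\begin{gather*}
|(\rho\,\omega\cdot\nabla Z,\Delta\omega_3)_n|\lesssim\|\omega\|_{n+1}^2\lesssim\mc D^2\,,\\
|(\veps\s\,\pa_3\z,\Delta\omega_3)_n|\lesssim\|\s\,\pa_3\z\|_n\ \veps\|u\|_{n+3}\lesssim KN\mc D\,,\\
\bigl|(\rho_0\,\pa_3\z,\Delta\omega_3)_n-\bigl(\pa_3\z,\Delta(\rho_0\omega_3)\bigr)_n\bigr|\lesssim\|\pa_3\z\|_n\|\omega\|_{n+1}\lesssim N\mc D\,.
\end{gather*}
The last line holds because $[\rho_0,(1-\Delta)^n\Delta]$ has order $2n+1$. We arrive at the key relation
\begin{equation}\label{eq:cancel}
\frac12\frac{dE_3}{dt}\simeq\nu\,\bigl(\pa_3\z\,,\,\Delta(\Delta\Pi-\rho_0\,\omega_3)\bigr)_n\,.
\end{equation}

Now take the divergence of \eqref{eq:g}. Since $\dv g=-\omega_3+\veps\sum_{i,j}\pa_iu_j\,\pa_ju_i$, we find
$$
\Delta\Pi-\rho_0\,\omega_3=-g^0\cdot\nabla\rho+\veps\,G\,,\qquad G:=\s\,\omega_3-\rho\sum_{i,j}\pa_iu_j\,\pa_ju_i-g^1\cdot\nabla\rho\,.
$$
We have $g^0\cdot\nabla\rho=\rho_0'\,g^0_3+\veps g^0\cdot\nabla\s$. Hence \eqref{est:sigma}, \eqref{est:g} and \eqref{est:F} give
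$$
\|g^0\cdot\nabla\rho\|_{n+2}+\|G\|_n\lesssim KN+\mc D\,.
$$
In the part of \eqref{eq:cancel} which contains $G$, we move the Laplacian onto $\pa_3\z$. The right-hand side of \eqref{eq:cancel} is then bounded by a constant times
$$
\|\pa_3\z\|_n\,\|g^0\cdot\nabla\rho\|_{n+2}+\veps\|\z\|_{n+3}\,\|G\|_n\lesssim N(KN+\mc D)\,.
$$
We conclude that
\begin{equation}\label{est:E3}
\frac{dE_3}{dt}\lesssim B\,.
\end{equation}

\paragraph*{Step 6: conclusion.} By Step 1, $\|\nabla m\|_n^2\lesssim E_1$ and $\|\pa_3\z\|_n\lesssim\|Q\|_n+\|u\|_{n+1}$. As $\z$ is odd, all its frequencies have modulus at least $1$, and so $\veps\|\z\|_{n+3}\lesssim\|\nabla\ell\|_n\leq\|\nabla(\ell-m)\|_n+\|\nabla m\|_n$. It follows that
$$
E:=M\,E_1+E_2+E_3
$$
is equivalent to $N^2$ if $M=M(\rho_0,\nu,n)$ is large. After increasing $M$, the dissipation in \eqref{est:E1} absorbs the multiples of $\mc D^2$ in \eqref{est:E2} and \eqref{est:E3}.
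\end{proof}

From now on we restore the index $\veps$. Unless otherwise stated, $N_\veps$ is defined with $n=5$.

\begin{coroll}\label{c:bounds}
There is $T_0=T_0(\rho_0,\nu,M_0)>0$ such that, for small $\veps$, one has $T_\veps>T_0$ and $N_\veps$ is bounded on $[0,T_0]$, uniformly in $\veps$. If $(\z_{0,\veps},r_{0,\veps},u_{0,\veps})$ does not depend on $\veps$, the same holds for every $n\geq5$, with the same $T_0$, for $\veps$ small depending on $n$.
\end{coroll}

\begin{proof}
For $n=5$ we have $N_\veps(0)\lesssim M_0$, and $dE/dt\lesssim(1+E)E$ as long as $\veps^{1/3}N_\veps\leq c_0$. A continuity argument and the continuation criterion of Subsection \ref{ss:hyp} give the first claim. The quantity $K_\veps$ does not depend on $n$ and is now bounded on $[0,T_0]$. So for larger $n$ the differential inequality is linear, and the same argument gives the second claim.
\end{proof}

\begin{rem}\label{r:current}
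Suppose that $\Omega=\T^3$ and that $\Pi+x_2$ is periodic, in place of $\Pi$. Since $ae_2=e_3\times ae_1$, equations \eqref{eq:waves} and \eqref{eq:g01} hold with $L(u-ae_1)$ in place of $Lu$. Make the same change in $K$, define $E_1$ with $u-ae_1$, and add $1$ to $N$, $\mc D$ and $E_1$. Step 3 acquires the harmless source $\nu aa''e_1$. In Steps 4 and 5 the pressure enters only through $\pa_3\Pi$ and $\Delta\Pi$. Hence Proposition \ref{p:key} and Corollary \ref{c:bounds} remain true.
\end{rem}

\section{The viscous case: passing to the limit}\label{s:conv}

\subsection{Preliminary convergence properties}

We keep the notation \eqref{eq:good}, and split the velocity by means of \eqref{eq:kernel}:
$$
u_\veps=aV_\veps+w_\veps\,,\qquad aV_\veps:=\mc Pu_\veps\,.
$$

\begin{lemma}\label{l:compact}
Suppose that, along a sequence $\veps\to0$, one has $N_\veps\leq R$ on $[0,T]$, and that the data converge weakly in $L^2$ to $(\z_0,r_0,u_0)$. Up to extraction, $(q_\veps,r_\veps,V_\veps)$ converges locally uniformly on $[0,T]\times\Omega$ to a solution $(q,r,V)\in L^\infty_T(H^5)$ of \eqref{eq:lim}--\eqref{eq:lim-data}. Moreover $u_\veps\wks aV$ in $L^\infty_T(H^6)$ and $(\z_\veps,\s_\veps)\wks(\z,\s)$ in $L^\infty_T(H^5)$, with $(\z,\s)$ given by \eqref{eq:zeta}.
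\end{lemma}

\begin{proof}
The functions $Q_\veps$, $r_\veps$ and $V_\veps$ are bounded in $L^\infty_T(H^5)$. Their time derivatives are bounded in $L^\infty_T(H^2)$, by \eqref{eq:Q}, by $D_tr_\veps=0$, and by \eqref{eq:waves} together with $\mc PL=0$. By the Ascoli theorem, a subsequence converges locally uniformly, along with its first space derivatives. The relations
\begin{equation}\label{eq:approx}
Q_\veps=\rho_0q_\veps+O(\veps)\,,\qquad q_\veps=\omega_{\veps,3}-\pa_3\z_\veps+O(\veps)\,,\qquad\s_\veps=r_\veps-\rho_0'\z_\veps+O(\veps)
\end{equation}
hold in $L^\infty([0,T]\times\Omega)$. So $q_\veps$ converges too, and the limits $(q,r,V)$ take the initial values \eqref{eq:lim-data}.

Let $u$ be a weak-$*$ limit point of $u_\veps$. Multiplying \eqref{eq:waves} by $\veps$ we get $Lu=0$, whence $u=\mc Pu=aV$. By \eqref{eq:approx}, any limit point $\z$ of $\z_\veps$ satisfies $q=a\eta-\pa_3\z$. This gives $\av q=\av a\eta$ and \eqref{eq:zeta}.

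Finally, \eqref{eq:g01} shows that $g_\veps\wks e_3\times u$. Since $\nabla r_\veps$ converges strongly,
$$
R_1\rightharpoonup-\bigl(\nabla r\times(e_3\times u)\bigr)\cdot e_3=-aV\cdot\nabla_hr\,.
$$
The transport terms are also products of a weakly and a strongly convergent factor. The limits of $D_tr_\veps=0$ and of \eqref{eq:Q}, the latter divided by $\rho_0$, are the first two equations of \eqref{eq:lim}.
\end{proof}

\subsection{Study of the limit system}

Here we prove Theorem \ref{t:lim}.

\subsubsection{Uniqueness and local existence}

\begin{lemma}\label{l:unique}
System \eqref{eq:lim} has at most one solution in $L^\infty_T(H^5)$ with given initial data.
\end{lemma}

\begin{proof}
Such solutions are Lipschitz in time with values in $H^2$, and they satisfy \eqref{eq:V}. Let $(\delta q,\delta r,\delta V)$ be the difference of two of them, and set $Y=\|\rho_0\,\delta q\|_0^2+\|\delta r\|_1^2+\|\delta V\|_0^2$. Since $\curl_h\delta V=\av{\delta q}/\av a$, we have $\|\delta V\|_1^2\lesssim Y$.

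We test the equation for $\delta q$ against $\rho_0^2\,\delta q$. The viscous term gives
$$
\nu\int_\Omega\delta q\,\bigl(\Delta_h\delta\eta+\rho_0a''\,\delta\eta\bigr)\leq-\nu\av a\,\|\nabla\delta\eta\|_0^2+CY\,.
$$
The transport of $\delta q$ gives nothing. The other terms contain $\delta V$ or $\nabla_h\delta r$ multiplied by bounded functions, so they give $O(Y)$. In the equation for $\delta r$, the source $a\,\delta V\cdot\nabla_hr$ has $H^1$ norm at most $C\|\delta V\|_1$. In \eqref{eq:V}, the difference of the nonlinear terms has $L^2$ norm at most $CY^{1/2}$. Altogether $dY/dt\leq CY$, and Gronwall's lemma applies.
\end{proof}

Let now $(q_0,r_0,V_0)$ be as in Theorem \ref{t:lim}. Put $u_0=aV_0$ and $\z_0=\int_0^{x_3}(a\curl_hV_0-q_0)\,dx_3$. The integrand is even and has zero vertical mean, so $\z_0$ is odd and periodic, and \eqref{eq:lim-data} holds. We apply Corollary \ref{c:bounds} and Lemma \ref{l:compact} to these data, which do not depend on $\veps$. This produces a solution of \eqref{eq:lim} in $L^\infty_{T_0}(H^n)$ for all $n$, hence in $\mc C([0,T_0];H^\infty)$ by the equations. The time $T_0$ depends only on a bound for $\|(q_0,r_0,V_0)\|_8$. Thus there is a unique maximal solution, and its $H^8$ norm is unbounded if $T^*<+\infty$.

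\subsubsection{Global a priori estimates}

Assume first that $r_0=0$, so that $r=0$. We work on a bounded subinterval of $[0,T^*[\,$, and let constants depend on the data and on a bound for its length. By \eqref{eq:lim-energy}, $\|V\|_0$ is bounded. The function $Q=\rho_0q$ solves $\pa_tQ+aV\cdot\nabla_hQ=\nu\Delta(a\eta)$. Commuting $a$ with the derivatives, and using that $\eta=\av q/\av a$ does not depend on $x_3$, we find
$$
\bigl(Q,\Delta(a\eta)\bigr)_s\leq(q,\Delta\eta)_s+C\|q\|_s\|\eta\|_{s+1}=-\av a\,\|\nabla\eta\|_s^2+C\|q\|_s\|\eta\|_{s+1}\,.
$$
We also have $\|\eta\|_s\leq C\|Q\|_s$ and $\|V\|_{s+2}\leq C(\|V\|_0+\|\nabla\eta\|_s)$. Therefore, for some $c>0$,
\begin{equation}\label{est:Qs}
\frac d{dt}\|Q\|_s^2+c\,\|V\|_{s+2}^2\leq C\bigl(1+\|Q\|_s^2\bigr)+2\,\bigl|(aV\cdot\nabla_hQ,Q)_s\bigr|\,.
\end{equation}

For $s=0$ the last term vanishes. Hence $Q$ is bounded in $L^\infty_t(L^2)$ and $V$ in $L^2_t(H^2)$.

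For $s=1$ it is at most $C\|V\|_{W^{1,\infty}}\|Q\|_1^2$. We apply \eqref{a:log} with $y=e+\|Q\|_1^2$ and absorb $\|V\|_3$ in the left-hand side. This gives
$$
\frac{dy}{dt}+\frac c2\,\|V\|_3^2\leq C\,(1+\|V\|_2)\,y\log y\,.
$$
So $Q$ is bounded in $L^\infty_t(H^1)$, and $V$ in $L^2_t(H^3)\subset L^2_t(W^{1,\infty})$.

For $s\geq2$, the Leibniz rule bounds the last term of \eqref{est:Qs} by
$$
C\|V\|_{W^{1,\infty}}\|Q\|_s^2+C\|V\|_{W^{s,\infty}}\|Q\|_{s-1}\|Q\|_s\,,
$$
and $\|V\|_{W^{s,\infty}}\leq C\|V\|_{s+2}$. By Young's inequality, Gronwall's lemma and induction on $s$, all Sobolev norms of $Q$ and $V$ remain bounded. Thus $T^*=+\infty$.

If $r_0=\rho_0'\phi_0$, let $(\widetilde q,0,V)$ be the global solution with data $(q_0+\pa_3\phi_0,0,V_0)$. Let $\phi$ solve $\pa_t\phi+aV\cdot\nabla_h\phi=0$ with datum $\phi_0$. Since $a'=-a^2\rho_0'$,
$$
(\pa_t+aV\cdot\nabla_h)\,\pa_3\phi=a^2\,V\cdot\nabla_h(\rho_0'\phi)\,.
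$$
Hence $(\widetilde q-\pa_3\phi,\,\rho_0'\phi,\,V)$ is a global solution with data $(q_0,r_0,V_0)$. This proves Theorem \ref{t:lim}.\qed

\subsection{Strong convergence}

\begin{lemma}\label{l:strong}
Under the assumptions of Theorem \ref{t:main}\,(b), suppose that $T<T^*$ and that $N_\veps\leq R$ on $[0,T]$ along a sequence $\veps\to0$. Then
$$
(u_\veps,\z_\veps,r_\veps,\s_\veps)\longrightarrow(aV,\z,r,\s)\ \mbox{ in }L^2_T(W^{3,\infty})\,,\qquad Lu_\veps\longrightarrow0\ \mbox{ in }L^2_T(L^\infty)\,.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the slow variables.} By Lemmas \ref{l:compact} and \ref{l:unique}, $(q_\veps,r_\veps,V_\veps)\to(q,r,V)$ locally uniformly. We claim that the convergence is uniform on $[0,T]\times\Omega$. Only the case $\Omega_h=\R^2$ needs a proof. The limit tends to zero at infinity, uniformly in time. If the claim failed, $|(q_\veps,r_\veps,V_\veps)|$ would therefore stay away from zero along a sequence of points $(t_\veps,x_\veps)$ with $|x_{\veps,h}|\to+\infty$. Translate the solutions horizontally by $x_{\veps,h}$. By \eqref{eq:hyp}, the translated data tend weakly to zero. The same two lemmas then show that the translates of $(q_\veps,r_\veps,V_\veps)$ tend to zero locally uniformly, a contradiction.

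\smallskip
\emph{Step 2: the waves, when $\Omega_h=\R^2$.} We show that
\begin{equation}\label{eq:w0}
w_\veps\to0\quad\mbox{and}\quad Lu_\veps=Lw_\veps\to0\qquad\mbox{in }L^2_T(L^\infty)\,.
\end{equation}
Let $w$ denote either $w_\veps$ or $Lw_\veps$. It is bounded in $L^\infty_T(H^6)$ and contains only modes $j\geq1$. By \eqref{eq:waves}, $\pa_tw+\veps^{-1}Lw$ is bounded in $L^\infty_T(L^2)$.

Fix an integer $J\geq1$ and a cut-off $\beta\in\mc C^\infty_c(]0,+\infty[)$, with $0\leq\beta\leq1$ and $\beta=1$ on $[1/J,J]$. Let $\Theta$ multiply the coefficient $U_j(k)$ by $\beta(|k|)$ if $1\leq j\leq J$, and by $0$ otherwise. The field $(1-\Theta)w$ has a part with $|k|\leq1/J$, to which we apply \eqref{a:bern}. On the remaining part $|k|^2+\lambda_j^2\geq\min(J,\lambda_J)^2$, and we use $H^2\subset L^\infty$. Hence
\begin{equation}\label{est:tail}
\|(1-\Theta)w\|_{L^\infty}\lesssim\bigl(J^{-1}+\lambda_J^{-1}\bigr)\,\|w\|_3\,.
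\end{equation}
For $1\leq j\leq J$, formula \eqref{eq:disp} shows that $|\varpi_j'|\geq2c$ on the support of $\beta$, for some $c>0$ depending on $J$. It follows that
$$
\Bigl|\int_{\R^2}e^{ik\cdot x_h\pm i\tau\varpi_j(|k|)}\,\beta(|k|)^2\,dk\Bigr|\leq C_J\,(1+|\tau|)^{-1/2}\,.
$$
Indeed, for $|x_h|\leq c|\tau|$ one integrates by parts in $|k|$. For $|x_h|\geq c|\tau|$ the angular integral is a Bessel function, of size $O(|x_h|^{-1/2})$. The right-hand side belongs to $L^3(\R)$, so the $TT^*$ argument and Young's inequality give $\|e^{-\tau L}\Theta f\|_{L^6(\R_\tau;L^\infty)}\leq C_J\|f\|_0$. With $\tau=t/\veps$, Duhamel's formula yields $\|\Theta w\|_{L^6_T(L^\infty)}=O(\veps^{1/6})$ at fixed $J$. Together with \eqref{est:tail}, this proves \eqref{eq:w0}.

\smallskip
\emph{Step 3: the waves, when $\Omega_h=\T^2$ and $u_0=aV_0$.} The energy equality for \eqref{eq:NSC} gives, for each $t$,
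$$
|w_\veps(t)|_0^2+|aV_\veps(t)|_0^2+2\nu\int_0^t\|\nabla u_\veps\|_0^2=|aV_0|_0^2+o(1)\,.
$$
By Step 1, weak lower semicontinuity and \eqref{eq:lim-energy}, we get $|w_\veps(t)|_0\to0$. Interpolation and dominated convergence give $w_\veps\to0$ in $L^2_T(H^2)$, and \eqref{eq:w0} holds again.

\smallskip
\emph{Step 4.} We now know that $u_\veps\to aV$ and $r_\veps\to r$ in $L^2_T(L^\infty)$. By \eqref{a:interp}, the convergence holds in $L^2_T(W^{3,\infty})$. Then \eqref{eq:approx} and Step 1 give the convergence of $\pa_3\z_\veps$ in $L^2_T(L^\infty)$, hence that of the odd function $\z_\veps$, and that of $\s_\veps$. We conclude by \eqref{a:interp} once more.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{t:main}}

For part (a) we take $T=T_0$. Corollary \ref{c:bounds} gives the bounds. Applied to the fixed data $(\z_0,r_0,u_0)$ and combined with Lemma \ref{l:compact}, it also shows that the limit solution is smooth on $[0,T_0]$, so that $T_0<T^*$. Lemmas \ref{l:compact} and \ref{l:unique} give the convergence of the whole family.

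For part (b), fix $T<T^*$. By Proposition \ref{p:key}, there is $C_1=C_1(\rho_0,\nu)$ such that
\begin{equation}\label{est:tame}
N_\veps(t)\leq C_1M_0\,\exp\Bigl(C_1\int_0^tK_\veps^2\Bigr)
\end{equation}
as long as $\veps^{1/3}N_\veps\leq c_0$. Define
$$
K_0:=1+\|(aV,\z,r)\|_{W^{3,\infty}}\,,\qquad R:=2\,C_1M_0\,\exp\Bigl(C_1\int_0^TK_0^2\Bigr)\,,
$$
and let $\veps^{1/3}R\leq c_0$. Let $t_\veps$ be the supremum of the times $t<\min(T,T_\veps)$ such that $N_\veps\leq R$ on $[0,t]$. By the continuation criterion, $t_\veps<T_\veps$.

Suppose that $t_\veps<T$ along a sequence $\veps\to0$. Then $N_\veps(t_\veps)=R$, and we may assume that $t_\veps\to t_0$. For every $t_1<t_0$, Lemma \ref{l:strong} shows that $K_\veps\to K_0$ in $L^2([0,t_1])$. On the other hand, $K_\veps\lesssim1+R$ on $[0,t_\veps]$. Hence
$$
\limsup_{\veps\to0}\int_0^{t_\veps}K_\veps^2\leq\int_0^TK_0^2\,,
$$
and \eqref{est:tame} gives $\limsup N_\veps(t_\veps)\leq R/2$, a contradiction. So $t_\veps=T$ for small $\veps$, and Lemmas \ref{l:compact}, \ref{l:unique} and \ref{l:strong} apply on $[0,T]$.\qed

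\section{The inviscid case}\label{s:euler}

This section contains the proof of Theorem \ref{t:euler}. We take $\veps=\kappa\delta^2$, where $1/\delta$ is a large integer and $\kappa>0$ will be chosen below. We look for solutions which depend on $\tau=t/\delta$, $X=x_1/\delta$ and $x_3$, in the form
$$
\rho=\rho_0+\delta\theta\,,\qquad u=(a+\delta v_1\,,\,v_2\,,\,v_3)\,,\qquad\Pi=-x_2+\delta p\,.
$$
Set $\mathsf D=\pa_\tau+a\pa_X+\delta(v_1\pa_X+v_3\pa_3)$. We multiply the three momentum equations by $\veps$, $\veps/\delta$ and $\veps/\delta$ respectively. System \eqref{eq:NSC}, with $\nu=0$, becomes
\begin{equation}\label{eq:scaled}
\left\{\begin{array}{l}
\mathsf D\theta+\rho_0'v_3=0\\[.5ex]
\kappa\delta^2\rho\,(\mathsf Dv_1+a'v_3)+\pa_Xp-\rho v_2=0\\[.5ex]
\kappa\rho\,\mathsf Dv_2+a\theta+\rho v_1=0\\[.5ex]
\kappa\rho\,\mathsf Dv_3+\pa_3p=0\\[.5ex]
\pa_Xv_1+\pa_3v_3=0\,.
\end{array}\right.
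\end{equation}
This is a polynomial system for $y=(\theta,v,p)$. Each term of degree $d$ carries at least a factor $\delta^{d-1}$.

\subsection{Growing modes}

Consider the linear part of \eqref{eq:scaled} on functions $e^{il(X-c\tau)}y(x_3)$, with $l\neq0$ and $c\notin\R$. Set $b=a-c$ and $v_3=il\,b\,\xi$. Using $a\rho_0'+a'\rho_0=0$, the fifth, first, third and second equations give successively
\begin{equation}\label{eq:elim}
v_1=-(b\xi)'\,,\qquad\theta=-\rho_0'\xi\,,\qquad v_2=\frac{\xi'}{i\kappa l}\,,\qquad p=-\frac{\rho_0\,(1-\gamma b^2)\,\xi'}{\kappa l^2}\,,
\end{equation}
where $\gamma=\kappa^2\delta^2l^2$. With $\mu=\kappa^2l^4$, the fourth equation becomes
\begin{equation}\label{eq:ODE}
\bigl(\rho_0\,(1-\gamma b^2)\,\xi'\bigr)'+\mu\,\rho_0\,b^2\,\xi=0\,.
\end{equation}
The coefficients are even and periodic. So the odd periodic solutions are exactly those which vanish at $0$ and $\pi$, and this remains true in the presence of an odd periodic right-hand side.

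Let $\mc E(c,\mu,\gamma)$ be the value at $\pi$ of the solution of \eqref{eq:ODE} with $\xi(0)=0$ and $\xi'(0)=1$. For $c$ in a bounded subset of $\mathbb C$ and $\gamma$ small, this function is continuous, and holomorphic in $c$. For $\gamma=0$ it is entire in $c$.

\begin{lemma}\label{l:Gamma}
If $\rho_0$ is not constant, then $\Gamma:=\sup\bigl\{\mu^{1/4}\,|\im c|\,:\ \mu>0,\ \mc E(c,\mu,0)=0\bigr\}$ is positive and finite.
\end{lemma}

\begin{proof}
For real $c$, the zeros $\mu>0$ of $\mc E(c,\cdot,0)$ are the Dirichlet eigenvalues of $-(\rho_0\xi')'=\mu\rho_0(a-c)^2\xi$ on $]0,\pi[\,$. Since $a$ is not constant, the weight is positive on some open set, whatever $c$ is. So these eigenvalues form a sequence $0<\mu_1(c)<\mu_2(c)<\dots$, each of them being simple. By the min-max principle they are continuous on $\R$, and $\mu_1(c)\to0$ as $|c|\to+\infty$.

Let $\mu_*$ be the maximum of $\mu_1$, and $c_*$ the largest point where it is attained. For $c$ slightly larger than $c_*$ we have $\mu_1(c)<\mu_*<\mu_2(c)$. Thus $\mc E(\cdot,\mu_*,0)$ vanishes at $c_*$, but not identically. By Hurwitz's theorem, for $\mu$ slightly larger than $\mu_*$, the function $\mc E(\cdot,\mu,0)$ has a zero near $c_*$. This zero is not real, because $\mu_1(c)<\mu<\mu_2(c)$ for real $c$ near $c_*$. Hence $\Gamma>0$.

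Next, a non-real zero gives a solution of the linear part of \eqref{eq:scaled} with $\delta=0$, $l=1$ and $\kappa=\sqrt\mu$. Multiply the first, third and fourth equations by $\bar\theta$, $\bar v_2$ and $\bar v_3$, integrate, and take real parts. Since $\rho_0v_2=ip$ and $iv_1+v_3'=0$, the contributions of $\rho_0v_1\bar v_2$ and $p'\bar v_3$ cancel. We are left with
$$
\im c\int_\T\bigl(|\theta|^2+\kappa\rho_0|v_2|^2+\kappa\rho_0|v_3|^2\bigr)=-\re\int_\T(\rho_0'v_3+av_2)\,\bar\theta\,.
$$
Therefore $|\im c|\leq C\kappa^{-1/2}=C\mu^{-1/4}$.
\end{proof}

The zeros are symmetric under conjugation of $c$. We may thus fix a zero $(c_\sharp,\mu)$ with $\mu^{1/4}\im c_\sharp>\Gamma/2$, and we set $\kappa=\sqrt\mu$. By Hurwitz's theorem, $\mc E(\cdot,\mu,\mu\delta^2)$ has zeros $c_\delta\to c_\sharp$. Let $y_{1,0}$ be the corresponding profile \eqref{eq:elim}, with $l=1$ and $\xi'(0)=1$, and let $y_{0,1}=\overline{y_{1,0}}$. As $\delta\to0$, the profile $y_{1,0}$ converges in $\mc C^\infty(\T)$, and the limit has $v_3\not\equiv0$.

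\subsection{Approximation and nonlinear instability}

Following \cite{Grenier}, we build an approximate solution of high order $J\geq2$:
$$
\widetilde y:=\sum_{1\leq j+j'\leq J}\delta^{j+j'-1}\,A^j\,\bar A^{j'}\,y_{j,j'}(x_3)\,,\qquad A:=e^{-1/\sqrt\delta}\;e^{i(X-c_\delta\tau)}\,.
$$
For $j+j'\geq2$, we require that the coefficient of $A^j\bar A^{j'}$ in \eqref{eq:scaled} vanish. This is the linear system for $y_{j,j'}$, with sources in the first four equations. The sources are polynomials in $\delta$, in the profiles of lower order and in their derivatives, and they have the right parity. Let us check that the system can be solved, with $\mc C^\infty$ bounds uniform in small $\delta$.

If $l:=j-j'\neq0$, the phase speed is $c=(jc_\delta-j'\bar c_\delta)/l$, and the elimination \eqref{eq:elim} leads to \eqref{eq:ODE} with parameters $(\mu l^4,\mu\delta^2l^2)$ and an odd right-hand side. At $\delta=0$ we have
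$$
(\mu l^4)^{1/4}\,|\im c|=(j+j')\,\mu^{1/4}\im c_\sharp>\Gamma\,.
$$
So $\mc E$ stays away from zero for small $\delta$, and variation of constants gives the solution.

If $j=j'$, the operator $\pa_\tau+a\pa_X$ acts as multiplication by $\lambda=2j\im c_\delta>0$. We take $v_3=0$, and the first equation gives $\theta$. The second and third form a linear system for $(v_1,v_2)$ with determinant $\rho_0^2(1+\kappa^2\delta^2\lambda^2)$. The fourth gives $p$ as a primitive of an odd function.

The profiles can be chosen so that $y_{j',j}=\overline{y_{j,j'}}$. We thus obtain real functions $(\widetilde\rho,\widetilde u,\widetilde\Pi)$, with $\dv\widetilde u=0$, and we take $(\widetilde\rho,\widetilde u)_{|t=0}$ as initial data. Because of the factor $e^{-1/\sqrt\delta}$, they are as close to $(\rho_0,ae_1)$ as Theorem \ref{t:euler} requires. The amplitude $|A|$ reaches $1$ at the time
$$
t_\veps:=\sqrt\delta\,/\im c_\delta=O(\veps^{1/4})\,.
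$$
On $[0,t_\veps]$, the mass and momentum equations of \eqref{eq:NSC} are satisfied up to errors $S_1$ and $S_2$ of size $O(\delta^{J-2}|A|^{J+1})$. Moreover, if $\delta$ is small depending on $J$,
\begin{equation}\label{est:app}
|\widetilde u|+|\nabla\widetilde\rho|+\delta\,|\nabla\widetilde u|+\delta\,|\pa_t\widetilde u|\leq C\,,
\end{equation}
where $C$ does not depend on $J$. Indeed, the terms with $j+j'\geq2$ carry an extra factor $\delta$.

Suppose that the exact solution is smooth on $[0,t_\veps]$. Its density stays between two fixed positive constants. The differences $\varrho=\rho-\widetilde\rho$ and $w=u-\widetilde u$ vanish initially, and they satisfy
\begin{gather*}
D_t\varrho=-w\cdot\nabla\widetilde\rho-S_1\,,\\
\rho D_tw+\frac1\veps\bigl(\nabla(\Pi-\widetilde\Pi)+\rho\,e_3\times w\bigr)=-\rho\,w\cdot\nabla\widetilde u-\varrho\Bigl(\pa_t\widetilde u+\widetilde u\cdot\nabla\widetilde u+\frac1\veps\,e_3\times\widetilde u\Bigr)-S_2\,.
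\end{gather*}
Let $H^2=\int_{\T^3}(\rho|w|^2+\delta^{-2}\varrho^2)$. The periodic pressure $\Pi-\widetilde\Pi$ and the term $\rho\,e_3\times w$ do no work. By \eqref{est:app} and $\veps=\kappa\delta^2$,
$$
\frac{dH}{dt}\leq\frac{C_2}\delta\,H+C_J\,\delta^{J-2}\,|A|^{J+1}\,,
$$
with $C_2$ independent of $J$. We fix $J\geq2$ such that $(J+1)\im c_\sharp\geq C_2+1$. Gronwall's lemma then gives $H(t_\veps)=O(\delta^{J-1})$. Consequently
$$
u_3(t_\veps)=2\re\bigl(A\,v_3^{1,0}\bigr)+O(\delta)\qquad\mbox{in }L^2(\T^3)\,,
$$
where $v_3^{1,0}$ is the vertical velocity of $y_{1,0}$ and $|A|=1$. So the Fourier mode of $u_3(t_\veps)$ with frequency $1/\delta=(\kappa/\veps)^{1/2}$ in $x_1$ has an $L^2$ norm which is bounded from below. This proves Theorem \ref{t:euler}.\qed

\appendix
\section{Appendix -- Inequalities in Sobolev spaces}

The following estimates are classical; see \cite[Chapter 2]{Majda} and \cite[Chapter 2]{BCD}. The indices $s\leq s'$ are non-negative integers, with $s'\geq2$. Products satisfy
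\begin{equation}\label{a:prod}
\|fg\|_s\leq C\bigl(\|f\|_{L^\infty}\|g\|_s+\|f\|_s\|g\|_{L^\infty}\bigr)\,,\qquad\|fg\|_s\leq C\,\|f\|_{s'}\|g\|_s\,.
\end{equation}
If $\dv u=0$, Moser's commutator estimate gives
\begin{equation}\label{a:comm}
|(u\cdot\nabla f,f)_s|\leq C\bigl(\|\nabla u\|_{L^\infty}\|f\|_s+\|\nabla f\|_{L^\infty}\|u\|_s\bigr)\|f\|_s\,.
\end{equation}
Moser's composition estimate gives
\begin{equation}\label{a:comp}
\|\rho_0(x_3-f)-\rho_0(x_3)\|_s\leq C\bigl(\rho_0,s,\|f\|_{L^\infty}\bigr)\,\|f\|_s\,.
\end{equation}
From $H^5\subset\mc C^{3,1/2}$ and interpolation we get
\begin{equation}\label{a:interp}
\|f\|_{W^{3,\infty}}\leq C\,\|f\|_{L^\infty}^{1/7}\,\|f\|_5^{6/7}\,.
\end{equation}
The last two estimates follow from the Cauchy--Schwarz inequality in Fourier variables. If $\Omega_h=\R^2$ and the horizontal frequencies of $f$ satisfy $|k|\leq\lambda$, then
\begin{equation}\label{a:bern}
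\|f\|_{L^\infty}\leq C\,\lambda\,\|f\|_1\,.
\end{equation}
If $V$ depends only on $x_h$ and $y\geq e$, splitting the frequencies at $|k|=y$ gives the inequality of Brezis and Gallou\"et \cite{BG} in the form
\begin{equation}\label{a:log}
\|V\|_{W^{1,\infty}}\leq C\bigl(\|V\|_2\,\sqrt{\log y}+y^{-1}\,\|V\|_3\bigr)\,.
\end{equation}

\end{document}
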